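\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\bProof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\vr}{\varrho}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\tp}{\tilde p}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Div}{\operatorname{div}}

\title{\bf On the Stabilization of a Fluid-Particle Interaction Model:
Several Wells and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

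\begin{document}
\maketitle

\begin{abstract}
We study the large-time behavior of weak solutions of the
Navier--Stokes--Smoluchowski system in a possibly unbounded domain of $\RR^3$,
with adiabatic exponent $\gamma>3/2$. Carrillo, Karper and Trivisa proved
stabilization when the sub-level sets of the external potential are connected,
a condition that makes the stationary state unique. We remove this condition.
For every confining potential with locally Lipschitz gradient, each free-energy
solution converges to a single stationary state, even when the stationary states
of given mass and energy form a continuum. For a Lipschitz potential with
connected sub-level sets in a bounded domain, we also obtain an algebraic rate
of convergence, allowing the stationary density to vanish on part of the domain.
Both results apply to the barotropic Navier--Stokes equations as a special case.
\end{abstract}

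\section{Introduction}

Sprays, aerosols and sedimenting suspensions consist of particles that exchange
momentum with a surrounding fluid through friction. Starting from a kinetic
description of the particles, Carrillo and Goudon \cite{CG} derived macroscopic
models for such mixtures. In the bubbling regime, the fluid density $\vr$, the
velocity $\vu$ and the particle density $\eta$ satisfy, in
$(0,\infty)\times\Om$ with $\Om\subset\RR^3$,
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla(p(\vr)+\eta)
-\mu\Delta\vu-\lambda\nabla\Div\vu=-(\eta+\beta\vr)\nabla\Phi,\label{i2}\\
\partial_t\eta+\Div(\eta(\vu-\nabla\Phi))-\Delta\eta=0,\label{i3}
\end{gather}
together with the boundary conditions
\begin{equation}\label{i4}
\vu=0,\qquad(\nabla\eta+\eta\nabla\Phi)\cdot\nu=0\qquad\text{on }\partial\Om.
\end{equation}
Here $p(\vr)=a\vr^\gamma$, $a>0$, $\gamma>3/2$, $\mu>0$,
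$\lambda+\frac23\mu\ge0$, and $\Phi$ is the external potential. We write
\[
V=\beta\Phi,\qquad h(\vr)=\frac{a\gamma}{\gamma-1}\vr^{\gamma-1},\qquad
[V<k]=\{x\in\cO:V(x)<k\}.
\]
The free energy and its dissipation,
\begin{align*}
E&=\int_\Om\Big(\frac12\vr|\vu|^2+\frac{p(\vr)}{\gamma-1}+\vr V
+\eta\log\eta+\eta\Phi\Big)dx,\\
D&=\int_\Om\Big(\mu|\nabla\vu|^2+\lambda|\Div\vu|^2
+|2\nabla\sqrt\eta+\sqrt\eta\,\nabla\Phi|^2\Big)dx,
\end{align*}
are formally related by $E'+D=0$. One therefore expects the mixture to come to
rest at a solution of
\begin{equation}\label{stat}
\nabla p(\vr_s)=-\vr_s\nabla V,\qquad\nabla\eta_s=-\eta_s\nabla\Phi.
\end{equation}
The second equation determines $\eta_s$ from its mass. The first says only that
the \emph{level} $h(\vr_s)+V$ is locally constant where $\vr_s>0$. If $V$ has
several wells, they can be filled to different levels, with vacuum in between.

Carrillo, Karper and Trivisa \cite{CKT} constructed global weak solutions of
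\eqref{i1}--\eqref{i4} and proved their stabilization when the sub-level sets
of the potential are connected. This assumption comes from the case $\eta=0$,
where Feireisl and Petzeltov\'a showed that it gives uniqueness of $\vr_s$
\cite{FP98} and convergence to $\vr_s$ \cite{FP99}; see also Novotn\'y and
Stra\v{s}kraba \cite{NS}. Without it, compactness shows only that the limit
points of a trajectory are stationary. Erban \cite{Er} studied the stationary
densities of prescribed mass and energy and found that there are either at most
two or a continuum. In the second case, mass and energy do not prevent a
solution from drifting forever along the continuum. To our knowledge this had
not been ruled out, even for $\eta=0$ and smooth $\Phi$.

Rates of convergence for weak solutions are known when $\eta=0$, $\Om$ is
bounded and $\inf\vr_s>0$. Exponential decay without forces is proved in
\cite{FZZ,PSW}. Kang, Peng and Xiong \cite{KPX} treated large potential forces,
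and Song and Xiong \cite{SX} made that estimate uniform in the solution. These
proofs divide by $\vr_s$, and the case of a stationary density with vacuum is
left open in \cite[Remark 1.2]{KPX}.

We prove convergence to a single stationary state with no condition on the
topology of the sub-level sets (Theorem \ref{T1}). In the connected case we
prove a rate that allows vacuum (Theorem \ref{T2}). The argument has four parts.

\begin{itemize}
\item A pressure that almost satisfies the hydrostatic balance is close to one
whose enthalpy $h$ is Lipschitz. The error is \emph{linear} in the residual,
also near vacuum. The proof uses a two-point inequality of the kind introduced
by Haj{\l}asz \cite{Ha}.

\item We apply this to time averages of the pressure, and then control the
fluctuation in time with a Bogovski\u{\i} test function. Such test functions
are standard in the existence theory \cite{FNP} and were used for decay
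estimates in \cite{FZZ,PSW,KPX}.

\item To each well we attach functionals that record how much mass lies at each
level. They resemble the adapted entropies of Audusse and Perthame \cite{AP}
for scalar conservation laws. Their time derivative is trivially $O(\sqrt D)$,
which need not be integrable. Using the first two steps and the Lipschitz
truncation of Acerbi and Fusco \cite{AF}, we show that it is $O(D)$ on average.
Hence these functionals converge, and their limits identify the stationary state.

\item The rate follows by propagating the level along a connected sub-level
set, with losses that are polynomial in the distance from vacuum.
\end{itemize}

Section \ref{S2} contains the hypotheses and the two theorems. They are proved
in Sections \ref{S3} and \ref{S4}, respectively.

\section{Free-energy solutions and statement of the results}\label{S2}

Throughout, $\Om\subset\RR^3$ is open and connected, with locally Lipschitz
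boundary.

\begin{Definition}\label{DH}
The pair $(\Om,\Phi)$ satisfies the hypotheses {\bf (H)} if the following hold.
\begin{itemize}
\item[] {\bf (H1)} $\Phi\ge0$ is locally Lipschitz on $\cO$. If $\Om$ is
unbounded, then $\beta>0$, $\Phi(x)\to\infty$ as $|x|\to\infty$, and
$e^{-\Phi/2}\in L^1(\Om)$.
\item[] {\bf (H2)} Whenever $[V<k]$ has more than one component, $\nabla\Phi$
is locally Lipschitz on $[V<k]$.
\end{itemize}
\end{Definition}

\begin{Remark}
Condition {\bf (H2)} holds for every $\Phi\in C^{1,1}_{\rm loc}(\cO)$, with any
finite or infinite number of wells and with arbitrarily degenerate critical
points. An example is gravity in a container with an uneven bottom. The
condition is void when all the sets $[V<k]$ are connected, which for $\beta>0$
is the assumption of \cite{CKT}. The bounds on $\nabla\Phi$ and $\Delta\Phi$ at
infinity imposed there are not needed.
\end{Remark}

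We list the properties of the solutions of \cite{CKT} that will be used.

\begin{Definition}\label{DS}
A triple $(\vr,\vu,\eta)$ is a free-energy solution if the following hold.
\begin{itemize}
\item $\vr,\eta\ge0$ have constant masses $M_\vr>0$ and $M_\eta\ge0$. For every
$T$, $\vu\in L^2(0,T;W^{1,2}_0(\Om))$ and
$\sqrt\eta\in L^2(0,T;W^{1,2}_{\rm loc}(\cO))$.
\item For $\vp\in C_c^\infty(\RR^3)$, in $\mathcal D'(0,\infty)$,
\begin{equation}\label{ren}
\frac{d}{dt}\int_\Om b(\vr)\vp\,dx=\int_\Om\Big(b(\vr)\vu\cdot\nabla\vp
-(\vr b'(\vr)-b(\vr))\vp\Div\vu\Big)dx,
\end{equation}
both for $b(\vr)=\vr$ and for every $b\in C^1[0,\infty)$ that is constant for
large $\vr$.
\item Equation \eqref{i2} holds in distributions, and for
$\vp\in C_c^\infty(\RR^3)$,
\begin{equation}\label{smol}
\frac{d}{dt}\int_\Om\eta\vp\,dx=\int_\Om(\eta\vu-\vj)\cdot\nabla\vp\,dx,
\qquad\vj:=\nabla\eta+\eta\nabla\Phi.
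\end{equation}
\item For some constant $E_0$, we have $\int_0^\infty D\,dt\le E_0$, and for
a.e.\ $t$ each term of $E(t)$ is integrable and $E(t)\le E_0$.
\end{itemize}
\end{Definition}

Some conclusions require the energy inequality between positive times,
\begin{equation}\label{SE}
E(t)+\int_s^tD\,d\tau\le E(s)\qquad\text{for a.e. }0<s<t,
\end{equation}
and we say so where it is assumed. For $\eta=0$ it is part of the usual
definition of a finite energy weak solution \cite{FNP}.

A \emph{stationary density} is a function $\vr_s\ge0$ that solves the first
equation of \eqref{stat} and has $h(\vr_s)$ locally Lipschitz on $\cO$. We set
$\eta_s=M_\eta e^{-\Phi}/\int_\Om e^{-\Phi}dx$. Statements about fixed times,
including limits as $t\to\infty$, are understood outside a null set of times.

\begin{Theorem}[Convergence to a single state]\label{T1}
Assume {\bf (H)}. For every free-energy solution there is a stationary density
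$\vr_s$ of mass $M_\vr$ such that the following hold as $t\to\infty$.
\begin{itemize}
\item[i)] We have
\[
\vr(t)\to\vr_s\ \text{ in }L^r(\Om),\ 1\le r<\gamma,\qquad
\eta(t)\rightharpoonup\eta_s\ \text{ in }L^1(\Om),
\]
and, for every compact $K\subset\cO$,
\[
\int_t^{t+1}\Big(\|\vr-\vr_s\|^\gamma_{L^\gamma(K)}
+\|\sqrt\vr\,\vu\|^2_{L^2(\Om)}
+\|\eta-\eta_s\|_{L^1(\Om)\cap L^2(K)}\Big)d\tau\to0.
\]
\item[ii)] If $\Om$ is bounded and \eqref{SE} holds, then
\[
\|\vr(t)-\vr_s\|_{L^\gamma(\Om)}+\|\eta(t)-\eta_s\|_{L^1(\Om)}
+\int_\Om\Big(\vr|\vu|^2+\eta\log\frac{\eta}{\eta_s}\Big)(t)\,dx\to0.
\]
\end{itemize}
\end{Theorem}

\begin{Theorem}[Algebraic rate]\label{T2}
Let $\Om$ be bounded, let $\Phi\ge0$ be Lipschitz, and let all the sets $[V<k]$
be connected. Define $\vr_s$ by $h(\vr_s)=(c_s-V)_+$, with $c_s$ fixed by the
mass $M_\vr$. There is $\kappa>0$, depending only on $\gamma$, such that every
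free-energy solution satisfying \eqref{SE} obeys
\[
\|\vr(t)-\vr_s\|_{L^\gamma(\Om)}+\|\sqrt\vr\,\vu(t)\|_{L^2(\Om)}
+\|\eta(t)-\eta_s\|_{L^1(\Om)}\le C(1+t)^{-\kappa}.
\]
The constant $C$ depends only on $\Om$, $\Phi$, the coefficients, the masses
and $E_0$.
\end{Theorem}

\begin{Remark}
These results have the following limits. We do not treat potentials that are
merely Lipschitz on a disconnected sub-level set. We do not treat
$\gamma\le3/2$, where existence results for $\eta=0$ have recently appeared
\cite{HPZ,LZ}. Our exponent $\kappa$ is not claimed to be optimal. Finally, in
the connected case \cite[Theorem 2.2]{CKT} also states convergence at fixed
times of $\eta$ in $L^p$, $p>1$, and, on unbounded domains, of the kinetic
energy and of $\vr$ in $L^\gamma$. For these we assert only the time-integrated
statements in i).
\end{Remark}

\section{Convergence to a single stationary state}\label{S3}

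We deduce Theorem \ref{T1} from two lemmas, whose proofs occupy the rest of the
section. Fix a free-energy solution and assume {\bf (H1)}.

\medskip
{\it Notation.-} Put $\gamma'=\gamma/(\gamma-1)$ and
$\Theta(s)=\min\{s^2,|s|\}$. Since $\gamma>3/2$, we can fix $q\in(1,2)$ with
$\frac1q\ge\frac1\gamma+\frac13$. A \emph{patch} $(B,\omega)$ consists of an
open ball $B$ centered in $\cO$ and a bounded domain $\omega$, star-shaped with
respect to some ball, with $\Om\cap2B\subset\omega\subset\Om$. Every point of
$\cO$ is the center of arbitrarily small patches. The space
$W^{1,\infty}_0(\omega)$ consists of the Lipschitz functions vanishing on
$\partial\omega$. Constants $C$ may depend on the quantities listed at the end
of Theorem \ref{T2} and on fixed auxiliary objects, such as patches and
cut-offs. They never depend on time or on the index $n$ below.

\medskip
By \cite[Lemma 3.6]{CKT},
$\int\eta\log_-\eta\le\frac12\int\eta\Phi+\frac1e\int e^{-\Phi/2}$. Hence
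\begin{equation}\label{b1}
\int_\Om\big(\vr|\vu|^2+\vr^\gamma+\eta|\log\eta|+(\vr+\eta)\Phi\big)dx\le C.
\end{equation}
In particular the families $\vr(t)$ and $\eta(t)$ are tight. The viscous part
of $D$ is at least $\frac\mu3\|\nabla\vu\|_{L^2}^2$. The Sobolev and H\"older
inequalities then give, on each patch,
\begin{equation}\label{b2}
\begin{gathered}
\|\nabla\vu\|_{L^2}+\|\vu\|_{L^6}+\|\vr\vu\|_{L^{6/5}}\le C\sqrt D,\qquad
\|\vr|\vu|^2\|_{L^1(\Om)\cap L^q(\omega)}\le CD,\\
\|\sqrt\eta\|_{W^{1,2}(\omega)}\le C(1+\sqrt D),\qquad
\|\vj\|_{L^{6/5}(\omega)}+\|\eta\vu\|_{L^1(\omega)}\le C(\sqrt D+D).
\end{gathered}
\end{equation}

For $n\ge0$ let
\[
\eps_n^2=\int_{2n}^{2n+3}D\,dt,\qquad\text{so that}\qquad\sum_n\eps_n^2\le2E_0.
\]
Choose $t_n\in(2n,2n+1)$ with $D(t_n)\le\int_{2n}^{2n+1}D\,dt$, such that
\eqref{b2} holds at $t_n$ and $\vr\vu$ agrees there with its weakly continuous
representative. The intervals $I_n=(t_n,t_{n+1})$ have length between $1$ and
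$3$. \emph{A bar denotes the time average over $I_n$}, and $p$ stands for
$p(\vr)$.

With $\mathbb S=\mu\nabla\vu+\lambda(\Div\vu)\mathbb I$, the momentum equation
gives
\begin{multline}\label{mom}
\int_{I_n}\!\int_\omega(p\Div\vz-\vr\nabla V\cdot\vz)\,dxdt
=\Big[\int_\omega\vr\vu\cdot\vz\,dx\Big]_{t_n}^{t_{n+1}}\\
+\int_{I_n}\!\int_\omega\big((\mathbb S-\vr\vu\otimes\vu):\nabla\vz
+\vj\cdot\vz-\vr\vu\cdot\partial_t\vz\big)dxdt.
\end{multline}
This holds for every
$\vz\in W^{1,2}(I_n;L^6(\omega))\cap L^\infty(I_n;W^{1,q'}_0(\omega))$ with
bounded divergence. Indeed, contract $\vz$ towards the star center of $\omega$
and mollify in $x$. The divergences stay uniformly bounded, so the pressure
term passes to the limit by dominated convergence. The other terms do so by
\eqref{b2}.

For $\vz$ independent of time, all terms on the right of \eqref{mom} except the
convective one are bounded by $C\eps_n\|\nabla\vz\|_{L^2}$. By the Riesz
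representation theorem, we have in $\omega$
\begin{equation}\label{avg}
\begin{gathered}
\nabla\bar p+\bar\vr\,\nabla V=\Div G,\qquad G=G_1+G_2,\\
\|G_1\|_{L^2}\le C\eps_n,\qquad\|G_2\|_{L^q}\le C\eps_n^2,
\end{gathered}
\end{equation}
and this equation may be tested with $W_0^{1,\infty}(\omega)$.

\begin{Lemma}\label{LP}
For every patch $(B,\omega)$ and every $n$ there is a time-independent function
$\tvr_n\ge0$ with $\|h(\tvr_n)\|_{W^{1,\infty}(\RR^3)}\le C$ and
\[
\int_{I_n}\int_{\Om\cap B}\Theta\big(p(\vr)-p(\tvr_n)\big)\,dxdt\le C\eps_n.
\]
If $\nabla V$ is Lipschitz on $\omega$, the right-hand side can be replaced by
$C\eps_n^2$.
\end{Lemma}

\begin{Lemma}\label{LF}
Let $U$ be a component of $[V<k]$ on which $\nabla V$ is locally Lipschitz. Let
$\Gamma\in C_c^\infty((-\infty,k))$ and define
\[
\cF_{U,\Gamma}(\vr)=\int_U\int_0^{\vr(x)}\Gamma\big(h(s)+V(x)\big)\,ds\,dx.
\]
Then $t\mapsto\cF_{U,\Gamma}(\vr(t))$ is absolutely continuous and
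\[
\int_{I_n}\Big|\frac d{dt}\cF_{U,\Gamma}(\vr(t))\Big|\,dt\le C\eps_n^2.
\]
In particular, $\cF_{U,\Gamma}(\vr(t))$ has a limit as $t\to\infty$.
\end{Lemma}

\noindent{\bf Proof of Theorem \ref{T1}:}
1. \emph{Limit points.} Cover $\cO$ by the balls of countably many patches. By
Lemma \ref{LP}, the Arzel\`a--Ascoli theorem and a diagonal argument, every
sequence of indices $n\to\infty$ has a subsequence along which
\begin{equation}\label{lim}
\int_{I_n}\|p(\vr)-p(\vr_*)\|_{L^1(K)}\,dt\to0
\quad\text{for all compact }K\subset\cO,
\end{equation}
for some $\vr_*$ with $h(\vr_*)$ locally Lipschitz on $\cO$. The limits obtained
on overlapping balls agree, since both are limits of $\vr$. Note that
$a|\vr-\vr_*|^\gamma\le|p(\vr)-p(\vr_*)|$. Passing to the limit in \eqref{avg}
shows that $\vr_*$ is a stationary density. By tightness it has mass $M_\vr$.
For all $U,\Gamma$ as in Lemma \ref{LF}, the functional $\cF_{U,\Gamma}$ is
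Lipschitz on $L^1(U)$ and $U$ is bounded, so
\begin{equation}\label{same}
\cF_{U,\Gamma}(\vr_*)=\lim_{t\to\infty}\cF_{U,\Gamma}(\vr(t)).
\end{equation}

2. \emph{There is only one limit point.} The level $\ell=h(\vr_*)+V$ of a
stationary density is continuous, and it is locally constant where $\ell>V$.
This implies:
\begin{itemize}
\item[$(*)$] If $\vr_*(y)>0$, then $\ell=\ell(y)$ on the component of
$[V<\ell(y)]$ containing $y$.
\end{itemize}
Indeed, the set where $\ell=\ell(y)$ is both open and closed in that component.

Let $\vr_1,\vr_2$ be limit points with levels $\ell_1,\ell_2$, and suppose that
$\vr_1(x_0)>\vr_2(x_0)$. Choose $k$ with $\ell_2(x_0)<k<\ell_1(x_0)$. Then
$V(x_0)<k$; let $U$ be the component of $[V<k]$ containing $x_0$. By $(*)$,
$\ell_1>k$ on $U$. Also $\ell_2<k$ on $U$, because $\ell_2(y)\ge k$ at some
$y\in U$ would give $\ell_2(x_0)=\ell_2(y)\ge k$ by $(*)$. Thus $\vr_1>\vr_2$
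on $U$.

Suppose first that $[V<k']$ is disconnected for some $k'\ge k$. By {\bf (H2)},
Lemma \ref{LF} applies to $U$. Take $\Gamma\ge0$, not identically zero,
supported in $(\ell_2(x_0),k)$. Then
\[
\cF_{U,\Gamma}(\vr_1)-\cF_{U,\Gamma}(\vr_2)
=\int_U\int_{\vr_2(x)}^{\vr_1(x)}\Gamma(h(s)+V(x))\,ds\,dx>0,
\]
since the inner integral is nonnegative on $U$ and positive near $x_0$. This
contradicts \eqref{same}.

Otherwise $[V<k']$ is connected for all $k'\ge k$, and $U=[V<k]$. If
$\vr_2(y)>0$ at some $y\notin U$, then $\ell_2(y)>k$, and $(*)$ gives
$\ell_2(x_0)>k$, which is false. So $\vr_2$ vanishes outside $U$ and has smaller
mass than $\vr_1$, again a contradiction.

Hence there is a unique limit point $\vr_s$, and \eqref{lim} holds with
$\vr_*=\vr_s$ along the whole sequence.

3. \emph{Convergence at fixed times.} Let $b\in C^1$ be constant for large
$\vr$. By \eqref{ren}, the oscillation of $\int b(\vr)\vp\,dx$ on $I_n$ is at
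most $C\eps_n$. With \eqref{lim}, this gives $b(\vr(t))\to b(\vr_s)$ weakly-$*$
in $L^\infty$. The same holds for $b^2$, so the convergence is strong in
$L^2_{\rm loc}(\cO)$. Therefore $\vr(t)\to\vr_s$ locally in measure. By
\eqref{b1}, it converges in $L^r(\Om)$ for $1\le r<\gamma$. The assertion on
$\sqrt\vr\,\vu$ in i) follows from \eqref{b2}.

4. \emph{The particles.} Let $\tau_l\to\infty$ with $D(\tau_l)\to0$. By
\eqref{b2}, the sequence $\sqrt{\eta(\tau_l)}$ is precompact in
$L^4_{\rm loc}(\cO)$, and every limit $\psi$ satisfies
$\nabla(e^{\Phi/2}\psi)=0$. Tightness fixes the constant, so
\begin{equation}\label{eta}
\eta(\tau_l)\to\eta_s\quad\text{in }L^1(\Om)\cap L^2_{\rm loc}(\cO).
\end{equation}
Since $D(t+\cdot)\to0$ in measure on $(0,1)$ and
$\|\eta-\eta_s\|_{L^1}\le2M_\eta$, we obtain
$\int_t^{t+1}\|\eta-\eta_s\|_{L^1}\,d\tau\to0$. The $L^2(K)$ statement follows
by interpolation with $\|\eta\|_{L^3(K)}\le C(1+D)$. By \eqref{smol} and
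\eqref{b2}, the oscillation of $\int\eta\vp\,dx$ on $I_n$ is at most $C\eps_n$.
Hence $\eta(t)\to\eta_s$ in distributions, and weakly in $L^1$ by \eqref{b1}.
This proves i).

5. \emph{Convergence in energy.} Let $\Om$ be bounded and assume \eqref{SE}.
The difference between $E(t)$ and the energy of $(\vr_s,0,\eta_s)$ is
\begin{equation}\label{e}
e(t)=\int_\Om\frac{\vr|\vu|^2}2\,dx+\int_\Om\eta\log\frac\eta{\eta_s}\,dx
+\int_\Om\Big(\frac{p(\vr)-p(\vr_s)}{\gamma-1}+(\vr-\vr_s)V\Big)dx.
\end{equation}
By \eqref{lim} there are $\tau_n\in I_n$ with
$D(\tau_n)+\|p(\vr(\tau_n))-p(\vr_s)\|_{L^1}\to0$. Then $e(\tau_n)\to0$ by
\eqref{b2} and \eqref{eta}, and $e(t)\to0$ by monotonicity. The first two
integrals in \eqref{e} are nonnegative. The third has nonnegative lower limit,
by Step 3 and Fatou's lemma. So all three tend to zero. In particular
$\|\vr(t)\|_{L^\gamma}\to\|\vr_s\|_{L^\gamma}$, and uniform convexity gives
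convergence in $L^\gamma$. The Csisz\'ar--Kullback inequality gives
$\eta(t)\to\eta_s$ in $L^1$.
\qed

\subsection{Approximate hydrostatic balance}

If $|\nabla P|\le LP^{1/\gamma}$, then $P^{1/\gamma'}$ is Lipschitz. We need a
stable version of this fact.

\begin{Lemma}\label{LA}
Let $\omega$ be a bounded domain, star-shaped with respect to a ball. There is
a sublinear operator $\mathcal N$, bounded on $L^r(\omega)$ for all
$1<r<\infty$, with the following property. Suppose that $P\ge0$,
$\|P\|_{L^1(\omega)}\le L$, $G\in L^q(\omega)$, and
\[
\nabla P=\mathbf F+\Div G\ \text{ in }\mathcal D'(\omega),\qquad
|\mathbf F|\le LP^{1/\gamma}.
\]
Then there is $\pi\ge0$ with
$\|\pi\|_{W^{1,\infty}(\RR^3)}\le C(\omega,\gamma,L)$ and
$|P-\pi^{\gamma'}|\le\mathcal NG$ a.e.\ in $\omega$.
\end{Lemma}

\bProof
1. \emph{Averages.} Let $\omega$ be star-shaped with respect to $B(x_*,4d)$.
Cover $\omega$ by finitely many balls $B(x_j,d)$. Choose
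$0\le\phi_j\in C_c^\infty(B(x_*-x_j,d))$ with integral one, and set
\begin{equation}\label{Pj}
P_j(\xi,s)=\int P(\xi+sz)\phi_j(z)\,dz.
\end{equation}
If $x\in\omega\cap B(x_j,2d)$, $0<s\le1$ and $|\xi-x|\le sd$, then
$\xi+s\operatorname{supp}\phi_j$ is contained in
$(1-s)x+sB(x_*,4d)\subset\omega$. Along a segment $(\xi(\tau),s(\tau))$ of such
points, traversed with unit speed,
\begin{equation}\label{der}
\frac{dP_j}{d\tau}=\int\mathbf F(\xi+sz)\cdot(\xi'+s'z)\phi_j\,dz
-\frac1s\int G(\xi+sz):\nabla_z\big[(\xi'+s'z)\phi_j\big]dz.
\end{equation}
By Jensen's inequality, the first term is bounded in modulus by
$CP_j^{1/\gamma}$.

Extend $G$ by zero, put $k_j=\nabla_z(z\phi_j)$, and define
\[
T_jG(x)=\sup_{0<s_1<s_2}\Big|\int_{s_1}^{s_2}\int G(x+sz):k_j(z)\,dz\,
\frac{ds}s\Big|.
\]
The kernel $\int_0^\infty s^{-4}k_j(y/s)\,ds$ is smooth away from $0$ and
homogeneous of degree $-3$. It has mean zero on the sphere, because
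$\int k_j=0$. Let $k_j$ be supported in $B(0,r_0)$. The integral over $s>s_1$
equals this kernel for $|y|\ge r_0s_1$, and is $O(s_1^{-3})$ elsewhere. So
$T_jG$ is dominated by a maximal truncated singular integral plus a multiple of
the Hardy--Littlewood function $\mathcal MG$. Both are bounded on $L^r$,
$1<r<\infty$ \cite[Chapters I and II]{St}. Put
\[
g=C_0\mathcal MG+\sum_jT_jG,\qquad\mathcal NG=2g,
\]
with $C_0=C_0(\omega)$ large. Let $\omega_0$ be the set of Lebesgue points of
$P$ in $\omega$ at which $g$ is finite.

2. \emph{A two-point inequality.} Let $x,y\in\omega_0$ with $0<|x-y|\le d$.
Choose $j$ with $x\in B(x_j,d)$, put $s_1=|x-y|/d$, and follow the polygonal
path
\begin{equation}\label{path}
(x,0)\to(x,s_1)\to(y,s_1)\to(y,0).
\end{equation}
Its length is at most $C|x-y|$. The function $P_j$ is continuous along it, with
end values $P(x)$ and $P(y)$.

Integrate the second term of \eqref{der} over any part of the first, second or
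third segment. The result is bounded by $T_jG(x)$, $C_0\mathcal MG(x)$ or
$T_jG(y)$, respectively. The sum of these is at most $g_0=g(x)+g(y)$. Let
$Y(\tau)$ be $P(x)+g_0$ plus the integral of the first term of \eqref{der} up
to $\tau$. Then $Y\ge P_j$ along the path, so $|Y'|\le CY^{1/\gamma}$. It
follows that
\[
P(y)^{1/\gamma'}\le(P(x)+g_0)^{1/\gamma'}+C|x-y|.
\]
If $P(y)-P(x)>2g_0$, concavity now gives
\[
C|x-y|\ge\frac{P(y)-P(x)-g_0}{\gamma'P(y)^{1/\gamma}}
\ge\frac{P(y)-P(x)}{2\gamma'P(y)^{1/\gamma}}
\ge\frac{P(y)^{1/\gamma'}-P(x)^{1/\gamma'}}{2\gamma'}.
\]
If not, then $P(y)-2g(y)\le P(x)+2g(x)$. In both cases
\begin{equation}\label{two}
(P(y)-2g(y))_+^{1/\gamma'}\le(P(x)+2g(x))^{1/\gamma'}+C_1|x-y|.
\end{equation}

The same argument applies to the segment from $(y,1)$ to $(y,0)$, with
$g_0=g(y)$ and initial value $P_j(y,1)\le C$. It gives $(P-2g)_+\le C$ on
$\omega_0$. After increasing $C_1$, \eqref{two} therefore holds for all
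$x,y\in\omega_0$.

3. \emph{Conclusion.} The function
\[
\pi(x)=\sup_{y\in\omega_0}\Big((P(y)-2g(y))_+^{1/\gamma'}-C_1|x-y|\Big)_+
\]
is bounded by $C$ and is $C_1$-Lipschitz. For $x\in\omega_0$, the choice $y=x$
gives $\pi^{\gamma'}\ge P-2g$, and \eqref{two} gives $\pi^{\gamma'}\le P+2g$.
\qed

\subsection{The pressure estimate: proof of Lemma \ref{LP}}

We write $I=I_n$ and $\eps=\eps_n$, and recall that $\eps\le C$. Spatial norms
and integrals are over $\omega$.

\subsubsection{The averaged pressure}

By Jensen's inequality, $a\bar\vr^{\,\gamma}\le\bar p$. So Lemma \ref{LA}
applies to \eqref{avg} with $P=\bar p$ and $\mathbf F=-\bar\vr\,\nabla V$.
Define $\tvr=\tvr_n$ by $\tp:=p(\tvr)=\pi^{\gamma'}$. Then $h(\tvr)$ is a
constant multiple of $\pi$, which gives the Lipschitz bound. With
$g_i=\mathcal NG_i$ we have
\begin{equation}\label{g12}
|\bar p-\tp|\le g_1+g_2,\qquad\|g_1\|_{L^2}\le C\eps,\qquad
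\|g_2\|_{L^1}\le C\eps^2.
\end{equation}
Since $\Theta(g_1+g_2)\le4g_1^2+2g_2$, it follows that
\begin{equation}\label{pbar}
\int\Theta(\bar p-\tp)\,dx\le C\eps^2.
\end{equation}

Fix a constant $p_*\ge1+\sup\tp$, independent of $n$. Where $\bar p\le p_*$ we
have $\bar\vr\le C$. Where $\bar p>p_*$ we have
$\bar\vr^{\,\gamma}\le C\Theta(\bar p-\tp)$. For $t\in I$ and
$\vp\in W^{1,2\gamma'}_0(\omega)$, the continuity equation, \eqref{b2} and
Young's inequality therefore yield
\begin{equation}\label{freeze}
\begin{split}
\Big|\int(\vr(t)-\bar\vr)\vp\,dx\Big|
&\le\int_I\!\int\vr|\vu||\nabla\vp|\,dxd\tau
\le C\eps\Big(\int\bar\vr\,|\nabla\vp|^2dx\Big)^{1/2}\\
&\le C\eps\Big(\eps^2+\int\big(|\nabla\vp|^2+|\nabla\vp|^{2\gamma'}\big)dx
\Big)^{1/2}.
\end{split}
\end{equation}

\subsubsection{The test function}

Choose $T\in C^1[0,\infty)$ with $0\le T'\le1$, $T(s)=s$ for $s\le p_*$, and $T$
constant for large $s$. Put $b=T(p(\vr))$. Considering $p\le p_*$ and $p>p_*$
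separately, we find
\[
(p-\tp)(b-\tp)\ge\max\{\Theta(p-\tp),\,(b-\tp)^2\}.
\]
Let $\zeta\in C_c^\infty(2B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B$. It
suffices to estimate
\[
X=\int_I\!\int\zeta\,(p-\tp)(b-\tp)\,dxdt.
\]
By \eqref{b1}, $X\le C$. Hence $\int_I\int\zeta|p-\tp|\le C\sqrt X+X\le C\sqrt X$.

Let $\mathcal B$ be the Bogovski\u{\i} operator of $\omega$. It is linear, and
for $f\in L^\infty(\omega)$ of mean zero it satisfies (see \cite{CM})
\begin{gather*}
\Div\mathcal Bf=f,\qquad
\|\mathcal Bf\|_{W^{1,r}_0}\le C_r\|f\|_{L^r}\quad(1<r<\infty),\\
\|\mathcal Bf\|_{L^6}\le C\sup\Big\{\int f\vp\,dx:\
\vp\in C_c^\infty(\RR^3),\ \|\vp\|_{W^{1,6/5}(\RR^3)}\le1\Big\}.
\end{gather*}
Define
\[
m(t)=\frac{\int\zeta(b-\bar b)\,dx}{\int\zeta\,dx},\qquad
f=\zeta\,(b-\bar b-m),\qquad\vw=\mathcal Bf.
\]
All three have \emph{zero time average} over $I$. The function $f$ is bounded by
$C$. Since a mean minimizes the quadratic deviation,
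\begin{equation}\label{f}
\int_I\|f\|_{L^2}^2\,dt\le\int_I\!\int\zeta(b-\bar b)^2dxdt
\le\int_I\!\int\zeta(b-\tp)^2dxdt\le X.
\end{equation}
By \eqref{ren} and the embedding $W^{1,6/5}\subset L^2$,
\[
\Big|\frac d{dt}\int\zeta b\vp\,dx\Big|\le C\sqrt D\,\|\vp\|_{W^{1,6/5}(\RR^3)}.
\]
This gives the first of the following bounds, and the zero time averages then
give the second:
\begin{equation}\label{w}
|m'|+\|\partial_t\vw\|_{L^6}\le C\sqrt D,\qquad
\sup_I\big(|m|+\|\vw\|_{L^6}\big)\le C\eps.
\end{equation}
In particular $\vw$ is admissible in \eqref{mom}.

\subsubsection{The fluctuation in time}

Because $f$ has zero time average,
\[
\int_I\!\int p\Div\vw=\int_I\!\int(p-\tp)f
=X-|I|\int\zeta(\bar p-\tp)(\bar b-\tp)-\int_Im\int\zeta(p-\tp).
\]
We have $|\bar b-\tp|\le C$ and $|I|\int\zeta(\bar b-\tp)^2\le X$. By
\eqref{g12} and \eqref{w}, the last two terms are bounded by
$C(\eps\sqrt X+\eps^2)$.

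Next we use \eqref{b2} on the right-hand side of \eqref{mom}. The viscous term
is at most $C\eps\sqrt X$ by \eqref{f}. The convective term is at most
$C\eps^2$, because $\|\nabla\vw\|_{L^{q'}}\le C$. The terms with $\vj$ and
$\partial_t\vw$ are at most $C\eps^2$ by \eqref{w}. So are the end-point terms,
since $D(t_n),D(t_{n+1})\le\eps^2$. Altogether,
\[
X\le C(\eps\sqrt X+\eps^2)+|J|,\qquad
J=\int_I\!\int\vr\,\nabla V\cdot\vw\,dxdt.
\]
By \eqref{w} we always have $|J|\le C\eps$, whence $X\le C\eps$.

Now let $\nabla V$ be Lipschitz on $\omega$. As $\vw$ has zero time average, we
may replace $\vr$ by $\vr-\bar\vr$ in $J$. For $\vp=\nabla V\cdot\vw(t)$, the
boundedness of $f$ gives
\[
\int\big(|\nabla\vp|^2+|\nabla\vp|^{2\gamma'}\big)dx
\le C\int\big(f^2+|f|^{2\gamma'}\big)dx\le C\|f(t)\|_{L^2}^2.
\]
Then \eqref{freeze} and \eqref{f} yield $|J|\le C(\eps^2+\eps\sqrt X)$. Hence
$X\le C\eps^2$.
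\qed

\subsection{The functionals: proof of Lemma \ref{LF}}

\subsubsection{The time derivative}

Set
\[
\Psi(\vr,\sigma)=\int_0^\vr\Gamma(h(s)+\sigma)\,ds,\qquad
Q=\vr\,\partial_\vr\Psi-\Psi,\qquad R=\partial_\sigma\Psi.
\]
Since $\vr h'=p'$, we have
\begin{equation}\label{QR}
\partial_\vr Q=p'\,\Gamma'(h+\sigma),\qquad
\partial_\vr R=\Gamma'(h+\sigma),\qquad
\partial_\sigma Q+R=\vr\,\Gamma'(h+\sigma).
\end{equation}
Choose $k_1<k$ with $\Gamma=0$ on $[k_1,\infty)$. The functions $\Psi,Q,R$
vanish for $\sigma\ge k_1$. For $\sigma$ bounded from below they are bounded,
and they do not depend on $\vr$ when $\vr$ is large. The set $U$ is relatively
open in $\cO$, and $U\cap[V\le k_2]$ is compact for every $k_2<k$.

We claim that
\begin{equation}\label{dF}
\begin{gathered}
\frac d{dt}\cF_{U,\Gamma}(\vr)=\Lambda_\vr(\vu),\\
\Lambda_\vr(\vz):=\int_U\big(R(\vr,V)\nabla V\cdot\vz-Q(\vr,V)\Div\vz\big)dx.
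\end{gathered}
\end{equation}
Let $\psi_\delta$ be a mollifier on $\RR$ of radius $\delta<k-k_1$. For
$\sigma\le k_1$, the function $\mathbf 1_U\psi_\delta(V-\sigma)$ is Lipschitz
with compact support in $\cO$. By density it may be used as $\vp$ in
\eqref{ren}, with $b=\Psi(\cdot,\sigma)$. Integration in $\sigma$ gives
\eqref{dF} with $\Gamma*\psi_\delta$ in place of $\Gamma$. Letting $\delta\to0$
proves the claim. We note that
\begin{equation}\label{W11}
|\Lambda_\vr(\vz)|\le C\|\vz\|_{W^{1,1}}.
\end{equation}

Cover $U\cap[V\le k_1]$ by the balls of finitely many patches with
$\overline\omega\subset U$, small enough that $\nabla V$ is Lipschitz on each
$\omega$. By a partition of unity, it is enough to prove, for one such patch
and a given $\zeta_0\in C_c^\infty(B)$, that
\begin{equation}\label{goal}
\int_{I_n}|\Lambda_\vr(\zeta_0\vu)|\,dt\le C\eps_n^2.
\end{equation}
We keep $\tvr$, $\tp$, $\zeta$ and $\eps$ from the previous subsection, and we
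fix $t\in I_n$.

\subsubsection{Truncation of the velocity}

We use Lipschitz truncation in the following form \cite{AF,DMS}: for every
$\vz\in W^{1,2}_0(\omega)$ there is $\vz^*\in W_0^{1,\infty}(\omega)$ with
\[
\|\vz^*\|_{W^{1,\infty}}\le C,\qquad
|\{\vz^*\ne\vz\}|\le C\|\nabla\vz\|_{L^2}^2.
\]
These bounds imply $\|\vz^*\|_{W^{1,2}}\le C\|\nabla\vz\|_{L^2}$. The
Cauchy--Schwarz inequality on $\{\vz^*\ne\vz\}$ then gives
$\|\vz-\vz^*\|_{W^{1,1}}\le C\|\nabla\vz\|_{L^2}^2$. Take $\vz=\zeta\vu(t)$ and
$\vv=\zeta_0\vz^*$. The field $\vv$ vanishes outside $\Om\cap B$, and
\begin{equation}\label{v}
\|\vv\|_{W^{1,\infty}}\le C,\qquad
\|\vv\|^2_{W^{1,2}}+\|\zeta_0\vu(t)-\vv\|_{W^{1,1}}\le CD(t).
\end{equation}
By \eqref{W11}, replacing $\zeta_0\vu$ by $\vv$ changes $\Lambda_\vr$ by at most
$CD(t)$. Moreover, for any function $y$, separating $|y|\le1$ from $|y|>1$ gives
\begin{equation}\label{dual}
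\int|y|\,(|\vv|+|\nabla\vv|)\,dx\le C\int_{\Om\cap B}\Theta(y)\,dx+CD(t).
\end{equation}

\subsubsection{A chain rule}

Let
\[
\chi=\Gamma'(h(\tvr)+V),\qquad
\Lambda^0_\vr(\vz)=\int_\omega\big(\vr\nabla V\cdot\vz-p(\vr)\Div\vz\big)dx.
\]
The Lipschitz bound on $h(\tvr)$ gives $\|\chi\|_{W^{1,\infty}(\omega)}\le C$.
The function $Q$ is $C^1$ in the variables $(p,\sigma)$, and $\tp$ is Lipschitz.
So \eqref{QR} yields
\[
\nabla[Q(\tvr,V)]+R(\tvr,V)\nabla V=\chi\,(\nabla\tp+\tvr\nabla V),
\]
and therefore $\Lambda_{\tvr}(\vv)=\Lambda^0_{\tvr}(\chi\vv)$.

Again by \eqref{QR}, we have $|Q(\vr,V)-Q(\tvr,V)|\le C|p-\tp|$ and
\[
|R(\vr,V)-R(\tvr,V)-\chi(\vr-\tvr)|\le C|h(\vr)-h(\tvr)|\,|\vr-\tvr|
\le C|p-\tp|.
\]
The last inequality uses
$\max\{\vr,\tvr\}^{\gamma-1}|\vr-\tvr|\le|\vr^\gamma-\tvr^\gamma|$, and requires
no lower bound on either density. Subtracting the identity for $\tvr$, we get
\begin{equation}\label{chain}
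|\Lambda_\vr(\vv)-\Lambda^0_\vr(\chi\vv)|
\le C\int|p-\tp|\,(|\vv|+|\nabla\vv|)\,dx.
\end{equation}

Finally, test \eqref{avg} with the field $\chi\vv$, which is fixed because $t$
is fixed:
\[
\Lambda^0_\vr(\chi\vv)=-\int G:\nabla(\chi\vv)\,dx
+\int(\vr-\bar\vr)\,\chi\nabla V\cdot\vv\,dx
-\int(p-\bar p)\Div(\chi\vv)\,dx.
\]
By \eqref{avg} and \eqref{v}, the first integral is bounded by
$C(\eps\sqrt{D(t)}+\eps^2)$. The second obeys the same bound, by \eqref{freeze}
with $\vp=\chi\nabla V\cdot\vv$. In the third we write
$p-\bar p=(p-\tp)-(\bar p-\tp)$. We apply \eqref{dual} to these two terms and to
\eqref{chain}, and use \eqref{pbar}. The result is
\[
|\Lambda_{\vr(t)}(\zeta_0\vu(t))|
\le C\Big(\eps^2+D(t)+\int_{\Om\cap B}\Theta(p(\vr(t))-\tp)\,dx\Big).
\]
Integrating over $I_n$ and using the second bound of Lemma \ref{LP} proves
\eqref{goal}. This completes the proofs of Lemma \ref{LF} and Theorem \ref{T1}.
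\qed

\section{Rate of convergence}\label{S4}

In this section we assume the hypotheses of Theorem \ref{T2}. Define $\vr_c$ by
$h(\vr_c)=(c-V)_+$. This family increases with $c$, and $\vr_s=\vr_{c_s}$ is its
only member of mass $M_\vr$.

\begin{Lemma}\label{LR}
There is $\theta=\theta(\gamma)\in(0,1)$ such that
\[
\int_{I_n}\int_\Om\big(|p(\vr)-p(\vr_s)|+|\vr-\vr_s|\big)dxdt
\le C\eps_n^{2\theta}.
\]
\end{Lemma}

\bProof
1. \emph{A global approximation.} Cover $\cO$ by the balls of finitely many
patches $(B_i,\omega_i)$, with a subordinate partition of unity $\zeta_i\ge0$.
Let $\tvr^{\,i}$ be given by Lemma \ref{LP}, and define $\tvr$ by
$\tilde h=h(\tvr)=\sum_i\zeta_ih(\tvr^{\,i})$. Then $\tilde h$ is bounded and
Lipschitz, uniformly in $n$. At each point, $\tvr$ lies between the smallest and
the largest of those $\tvr^{\,i}$ for which $\zeta_i>0$. With
$\delta=\eps_n^{1/(2\gamma)}$, the first bound of Lemma \ref{LP} gives
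\begin{equation}\label{r1}
\int_{I_n}\int_\Om\big(|p(\vr)-p(\tvr)|+|\vr-\tvr|\big)dxdt\le C\delta.
\end{equation}
Put $\ell=\tilde h+V$, so that $\tvr\nabla\ell=\nabla p(\tvr)+\tvr\nabla V$. By
\eqref{avg} and \eqref{r1},
\begin{equation}\label{r2}
\Big|\int\tvr\,\nabla\ell\cdot\vz\,dx\Big|\le C\delta\|\vz\|_{W^{1,\infty}}
\qquad\text{for }\vz\in W_0^{1,\infty}(\omega_i).
\end{equation}
By \eqref{b1} we may assume that $\delta$ is small. Let $N=19+\gamma'$, and let
$r>0$ be small with $r^N\ge\delta$.

2. \emph{The level is almost locally constant.} We claim that there is a
constant $A$ such that, for $x,y\in\cO$,
\begin{equation}\label{r3}
|x-y|<r,\quad\tilde h(x)>Ar\quad\Longrightarrow\quad|\ell(x)-\ell(y)|\le Cr^4.
\end{equation}
By continuity we may take $x,y\in\Om$. As $r$ is small, they lie in a common
$\omega_i$. Form the averages \eqref{Pj} of $\ell$ along the following variant
of \eqref{path}:
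\[
(x,r^4)\to(x,r/d)\to(y,r/d)\to(y,r^4).
\]
The end values differ from $\ell(x)$ and $\ell(y)$ by at most $Cr^4$. The
derivative along the path has the form $\int\nabla\ell\cdot\vz\,dx$, where $\vz$
is supported in $\omega_i\cap B(x,Cr)$ and $\|\vz\|_{W^{1,\infty}}\le Cr^{-16}$.
If $A$ is large, then $\tilde h\ge r$ on this support, so
$\|\vz/\tvr\|_{W^{1,\infty}}\le Cr^{-16-\gamma'}$. By \eqref{r2}, the derivative
is at most $Cr^3$ in modulus. The path has length at most $Cr$, and \eqref{r3}
follows.

3. \emph{Propagation.} Any two points of a connected set $Z\subset\cO$ can be
joined by a chain in $Z$ with steps shorter than $r$. In a shortest chain,
non-adjacent points are at least $r$ apart, so there are at most $Cr^{-3}$
steps. The errors in \eqref{r3} along such a chain thus add up to at most
$C_2r$, with $C_2$ independent of $Z$. Put $A'=A+C_2+2$.

The set $W=\{x\in\cO:\tilde h(x)\ge A'r\}$ is nonempty for small $r$, because
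$\int\tvr\,dx\ge M_\vr-C\delta$. Let $c=\ell(x_0)$ be the maximum of $\ell$ on
$W$. The set
\[
Z=[V<c-(A'-1)r]
\]
contains $x_0$ and is connected by hypothesis. At any point of $Z$ where
$\ell\ge c-C_2r$, we have $\tilde h>Ar$. So \eqref{r3} applies inductively along
a shortest chain starting at $x_0$, and gives $\ell\ge c-C_2r$ throughout $Z$.
Outside $Z$ we have $(c-V)_+\le A'r$. Hence $\tilde h\ge(c-V)_+-A'r$ on $\cO$.
In the other direction, $\tilde h\le c-V$ on $W$ and $\tilde h<A'r$ outside $W$.
Thus
\[
|\tilde h-(c-V)_+|\le A'r\quad\text{on }\cO.
\]

With $\alpha=\min\{1,1/(\gamma-1)\}$, it follows that
$|\tvr-\vr_c|\le Cr^\alpha$. Since $\vr_c$ and $\vr_s$ are ordered,
\[
\|\vr_c-\vr_s\|_{L^1}=\Big|\int_\Om\vr_c\,dx-M_\vr\Big|\le Cr^\alpha.
\]
Both $\tvr$ and $\vr_s$ are bounded by $C$, so
$\|\tvr-\vr_s\|_{L^1}+\|p(\tvr)-p(\vr_s)\|_{L^1}\le Cr^\alpha$. Let
$r\downarrow\delta^{1/N}$ and use \eqref{r1}. The lemma follows with
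$\theta=\alpha/(4\gamma N)$.
\qed

\noindent{\bf Proof of Theorem \ref{T2}:}
Let $e$ be a nonincreasing representative of \eqref{e}. Since $\vr$ and $\vr_s$
have the same mass, the last integral in \eqref{e} equals
\[
\int_\Om\Big(\frac{p(\vr)-p(\vr_s)}{\gamma-1}-h(\vr_s)(\vr-\vr_s)\Big)dx
+\int_\Om(V-c_s)_+\,\vr\,dx.
\]
The first integrand is at least $C^{-1}(\vr+\vr_s)^{\gamma-2}(\vr-\vr_s)^2$. By
the H\"older and Csisz\'ar--Kullback inequalities,
\begin{equation}\label{coer}
\|\vr-\vr_s\|_{L^\gamma}^{\max\{2,\gamma\}}+\|\sqrt\vr\,\vu\|_{L^2}^2
+\|\eta-\eta_s\|_{L^1}^2\le Ce\le C.
\end{equation}

On a bounded Lipschitz domain with bounded $\Phi$, the logarithmic Sobolev
inequality
\[
\int_\Om\eta\log\frac\eta{\eta_s}\,dx
\le C\int_\Om|2\nabla\sqrt\eta+\sqrt\eta\,\nabla\Phi|^2dx
\]
holds, as a consequence of the Sobolev and Poincar\'e inequalities
\cite[Chapters 5 and 6]{BGL}. Together with \eqref{b2} and Lemma \ref{LR}, it
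gives $\int_{I_n}e\,dt\le C\eps_n^{2\theta}$. By \eqref{SE},
$\eps_n^2\le e(2n)-e(2n+4)$ for $n\ge1$. Taking $n=2l$ and $e_l=e(4l)$, we obtain
\[
e_{l+1}^{1/\theta}\le C(e_l-e_{l+1}),\qquad l\ge1.
\]
We may suppose that all $e_l$ are positive. Put $\sigma=1/\theta-1$. If
$e_{l+1}\ge e_l/2$, then
\[
e_{l+1}^{-\sigma}-e_l^{-\sigma}\ge\sigma e_l^{-1/\theta}(e_l-e_{l+1})\ge C^{-1}.
\]
Otherwise the same difference is at least
$(2^\sigma-1)e_l^{-\sigma}\ge C^{-1}$. Summing over $l$ gives
$e(t)\le C(1+t)^{-1/\sigma}$. By \eqref{coer}, the theorem holds with
$\kappa=1/(\sigma\max\{2,\gamma\})$.
\qed

\end{document}
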